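\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{{\rm Aut}\,}

\begin{document}

\title[Riemann surfaces of genus $n+1$]{Groups of automorphisms of Riemann surfaces of genus $n+1$ where $n$ is coprime to $30$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izquierdo, Jones and Reyes-Carocca classified the groups of order $\rho(g-1)$, with $\rho$ an integer, acting on compact Riemann surfaces of genus $g$ when $g-1$ is a prime $p\ge 7$. We treat all $g$ such that $g-1$ is coprime to $30$. Each such action is an unbranched soluble covering of an action of genus $2$, or of an action in one of thirteen explicit families with group $PSL_2(q)$ or $PGL_2(q)$. We determine the genera in which each signature is realised by a soluble group, and for $\rho\ge 3$ we describe all the actions when $g-1$ is cube-free. None of the primes $2$, $3$ and $5$ can be dropped from the hypothesis.
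\end{abstract}

\maketitle

\section{Introduction}

By Hurwitz's theorem, a group $G$ of automorphisms of a compact Riemann surface $\cS$ of genus $g\ge 2$ has order $\rho n$, where $n:=g-1$ and $\rho\le 84$. A subgroup which acts freely has order dividing $n$, so the arithmetic of $n$ controls how an action can be built from one of lower genus. For prime $n$, Belolipetsky and Jones~\cite{BJ} dealt with $\rho>6$, Izquierdo and Reyes-Carocca~\cite{IR,Rey} with $\rho=3,4,5,6$, and Conder, \v Sir\'a\v n and Tucker~\cite{CST} with orientably regular maps. The main theorem of Izquierdo, Jones and Reyes-Carocca~\cite{IJR} covers all integers $\rho\ge 3$ and primes $n\ge 7$. It gives nine sequences of cyclic coverings of surfaces of genus $2$, together with actions of $PSL_2(13)$, $PGL_2(7)$ and $PSL_2(7)$.

Prime powers are proposed in~\cite{IJR} as the next case to study. For $n=p^2$, Carocca and Reyes-Carocca~\cite{CRC} have settled $\rho=3$, Ma~\cite{Ma} has found the types of the orientably regular maps, and Foncea and Reyes-Carocca~\cite{FRC} have settled $\rho=5$ and $10$. Related structural results are due to Conder, Gill and \v Sir\'a\v n~\cite{CGS} for non-orientable regular maps of prime-power characteristic, and to Hua, Li, Zhang and Zhou~\cite{HLZZ} for maps of square-free characteristic.

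Here $n$ may be any product of primes $p\ge 7$, with any multiplicities. This replaces a set of genera of density $0$ with one of density $4/15$.

We write signatures as $\sigma=(\gamma;m_1,\ldots,m_k)$, omitting $\gamma$ when it is $0$, and $m^{[r]}$ stands for $r$ periods equal to $m$. The dihedral group of order $2r$ is $D_r$. Let us call an action {\em minimal\/} if no non-trivial normal subgroup acts freely. The $21$ topological classes of actions of genus $2$, taken from~\cite[Table~4]{Bro}, are all minimal. They are shown in Table~\ref{genus2}. In each case the irreducible constituents of the complex homology representation have a common degree $\delta$, multiplicity $\kappa$ and character field $F$.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|c|c|c|l|}
\hline
 & $Q$ and $\sigma$ & $\delta$ & $\kappa$ & $F$ & excluded exponents of $p$\\
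\hline
1 & $1$, $(2;-)$;\; $C_2$, $(2^{[6]})$ & 1 & 4 & $\Q$ & none\\
2 & $C_2$, $(1;2,2)$;\; $V_4$, $(2^{[5]})$ & 1 & 2 & $\Q$ & none\\
3 & $C_3$, $(3^{[4]})$;\; $C_6$, $(2,2,3,3)$ & 1 & 2 & $\Q(\sqrt{-3})$ & $1$ if $p\equiv 2\ (3)$\\
4 & $C_4$, $(2,2,4,4)$ & 1 & 2 & $\Q(\sqrt{-1})$ & $1$ if $p\equiv 3\ (4)$\\
5 & $C_5$, $(5,5,5)$;\; $C_{10}$, $(2,5,10)$ & 1 & 1 & $\Q(e^{2\pi i/5})$ & $1,3$ if $p\equiv 4\ (5)$;\\
 & & & & & $1,2,3,6,7$ if $p\equiv 2,3\ (5)$\\
6 & $C_6$, $(3,6,6)$;\; $C_6\times C_2$, $(2,6,6)$ & 1 & 1 & $\Q(\sqrt{-3})$ & $1,3$ if $p\equiv 2\ (3)$\\
7 & $C_8$, $(2,8,8)$ & 1 & 1 & $\Q(e^{2\pi i/8})$ & $1$ if $p\equiv 3,5\ (8)$;\\
 & & & & & $1,3$ if $p\equiv 7\ (8)$\\
8 & $D_3$, $(2,2,3,3)$;\; $D_4$, $(2,2,2,4)$; & 2 & 2 & $\Q$ & $1$\\
 & $D_6$, $(2,2,2,3)$ & & & & \\
9 & $Q_8$, $(4,4,4)$;\; $SL_2(3)$, $(3,3,4)$ & 2 & 2 & $\Q$ & $1$; also $3$ if $p\equiv 5,7\ (8)$\\
10 & $C_3\rtimes C_4$, $(3,4,4)$ & 2 & 2 & $\Q$ & $1$; also $3$ if $p\equiv 2\ (3)$\\
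11 & $SD_{16}$, $(2,4,8)$;\; $GL_2(3)$, $(2,3,8)$ & 2 & 1 & $\Q(\sqrt{-2})$ & $1$; also $2,3$ if $p\equiv 5,7\ (8)$\\
12 & $C_3\rtimes D_4$, $(2,4,6)$ & 2 & 1 & $\Q(\sqrt{-3})$ & $1$; also $2,3$ if $p\equiv 2\ (3)$\\
\hline
\end{tabular}
\smallskip
\caption{Actions of genus $2$ (moduli in parentheses)}\label{genus2}
\end{table}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|c|l|l|l|c|}
\hline
 & $\rho$ & $\sigma$ & group & conditions & surfaces\\
\hline
(i) & 84 & $(2,3,7)$ & $PSL_2(\ell)$ & $\ell\equiv\pm1\ (7)$, $\ell\equiv\pm3\ (8)$ & 3\\
(ii) & 48 & $(2,3,8)$ & $PSL_2(\ell)$ & $\ell\equiv\pm15\ (32)$ & 2\\
(iii) & 48 & $(2,3,8)$ & $PGL_2(\ell)$ & $\ell\equiv\pm7\ (16)$ & 2\\
(iv) & 36 & $(2,3,9)$ & $PSL_2(\ell)$ & $\ell\equiv\pm8,\pm10\ (27)$, $\ell\equiv\pm3\ (8)$ & 3\\
(v) & 36 & $(2,3,9)$ & $PSL_2(\ell^3)$ & $\ell\not\equiv\pm1\ (9)$, $\ell\equiv\pm3\ (8)$ & 1\\
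(vi) & 24 & $(2,3,12)$ & $PSL_2(\ell)$ & $\ell\equiv\pm23\ (48)$ & 2\\
(vii) & 24 & $(2,3,12)$ & $PGL_2(\ell)$ & $\ell\equiv\pm11\ (24)$ & 2\\
(viii) & 24 & $(2,4,6)$ & $PSL_2(\ell)$ & $\ell\equiv\pm23\ (48)$ & 1\\
(ix) & 24 & $(2,4,6)$ & $PGL_2(\ell)$ & $\ell\equiv\pm3\ (8)$ & 1\\
(x) & 24 & $(3,3,4)$ & $PSL_2(\ell)$ & $\ell\equiv\pm7\ (16)$ & 2\\
(xi) & 12 & $(2,6,6)$ & $PSL_2(\ell)$ & $\ell\equiv\pm11\ (24)$ & 1\\
(xii) & 12 & $(3,3,6)$ & $PSL_2(\ell)$ & $\ell\equiv\pm11\ (24)$ & 2\\
(xiii) & 12 & $(2,2,2,3)$ & $PSL_2(q)$ & $q\equiv\pm3\ (8)$ & $\infty$\\
\hline
\end{tabular}
\smallskip
\caption{Insoluble minimal actions. In every case the field order $q$ is a power of a prime $\ell\ge 7$, with $q\equiv\pm2$ mod~$(5)$, and with $q\not\equiv\pm1$ mod~$(9)$ unless $\rho=36$.}\label{insol}
\end{table}

\begin{theo}\label{main}
Let $\cS$ be a compact Riemann surface of genus $n+1$, where $n\ge 1$ is coprime to $30$, and let $G\le\Aut\cS$ have signature $\sigma$ and order $\rho n$ for some integer $\rho\ge 1$.

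\smallskip
\noindent{\rm(a)} There is a unique largest normal subgroup $N$ of $G$ acting freely. It is soluble, and $G/N$ acts minimally on $\cS/N$ with signature $\sigma$. If $G$ is soluble then $|N|=n$, the surface $\cT=\cS/N$ has genus $2$, and $G=N\rtimes Q$ with $Q$ and $\sigma$ as in Table~\ref{genus2}. If $G$ is insoluble then $G/N$ and $\sigma$ are as in Table~\ref{insol}.

\smallskip
\noindent{\rm(b)} Every entry of Table~\ref{insol} is realised by a minimal action satisfying these hypotheses. The last column gives the number of surfaces up to isomorphism; in case~{\rm(xiii)} they form a family of real dimension $2$.

\smallskip
\noindent{\rm(c)} Let $\rho\ge 3$ and $A:=\Aut\cS$. Then $N$ is normal in $A$, so that $A/N$ consists of the automorphisms of $\cS/N$ which lift to $\cS$, with one type of exception: $G$ is soluble, $\rho=3$ or $6$, and $A$ belongs to case~{\rm(i)} with $\ell=13$ or to case~{\rm(iii)} or {\rm(x)} with $\ell=7$.

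The surfaces in Table~\ref{insol} have $A=G$, except that $A\cong PGL_2(\ell)$ in cases {\rm(x)}, {\rm(xi)} and {\rm(xii)}, and for one surface in case~{\rm(xiii)} when $q=\ell\equiv\pm5$ {\rm mod}~$(24)$.
\end{theo}

We will say that $(\cS,G)$ {\em covers\/} $(\cS/N,G/N)$. The next result decides when a soluble action exists. By Theorem~\ref{main}, every action is soluble unless $12$ divides $\rho$.

\begin{theo}\label{exist}
Let $n$ be coprime to $30$, and let $Q$ act with signature $\sigma$ on a surface $\cT$ of genus~$2$.

\smallskip
\noindent{\rm(a)} If $\sigma\ne(3,6,6)$ then $(\cT,Q)$ is covered by an action of genus $n+1$ if and only if no prime $p$ appears in $n$ with an exponent excluded in Table~\ref{genus2}.

\smallskip
\noindent{\rm(b)} If $\sigma=(3,6,6)$, call a prime $p\equiv2$ {\rm mod}~$(3)$ critical if its exponent in $n$ is $3$. Then $(\cT,Q)$ is covered by an action of genus $n+1$ if and only if no prime $p\equiv 2$ {\rm mod}~$(3)$ has exponent $1$ in $n$, and for each critical $p$ some non-critical prime divides both $n$ and $p^3-1$.
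\end{theo}

For example, the signature $(3,6,6)$ occurs for $n=7\cdot11^3$ but not for $n=11^3$.

When $n$ is cube-free the coverings can be listed; the genera concerned have density about $0.265$. For a subgroup $\Lambda$ of finite index in $H:=H_1(\cT;\Z)$, let $\cS_\Lambda$ be the corresponding unbranched covering of $\cT$, with covering group $H/\Lambda$.

\begin{theo}\label{cubefree}
Let $n>1$ be cube-free and coprime to $30$. The actions of genus $n+1$ and order $\rho n$, for integers $\rho\ge3$, are exactly the following.

\smallskip
\noindent{\rm(a)} The minimal actions in Table~\ref{insol} of order $\rho n$ (necessarily with $q=\ell$).

\smallskip
\noindent{\rm(b)} The actions of $(H/\Lambda)\rtimes Q$ on $\cS_\Lambda$, where $Q\le\Aut\cT$ has order $\rho$, $\cT$ has genus $2$, and $\Lambda$ is $Q$-invariant of index $n$. For given $(\cT,Q)$ the number of such $\Lambda$ is the coefficient of $n^{-s}$ in
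\begin{equation}\label{zeta}
\prod_{i=0}^{\kappa-1}\zeta_F(\delta s-i)^j,\qquad j=\frac{4}{\delta\kappa[F:\Q]},
\end{equation}
where $\zeta_F$ is the Dedekind zeta function. Two such surfaces are isomorphic if and only if the pairs $(\cT,\Lambda)$ are.

\smallskip
\noindent{\rm(c)} For $Q=V_4$ only, actions of $(C_{p_1}^2\times\cdots\times C_{p_u}^2)\rtimes((H/\Lambda)\rtimes Q)$ on unbranched coverings of $\cS_\Lambda$, where $\Lambda$ is $Q$-invariant and $n=|H:\Lambda|(p_1\cdots p_u)^2$. For each prime $p=p_i$ one chooses a pair $\lambda^{\pm1}$ of non-trivial characters $H/\Lambda\to\overline\F_p^{\,*}$, fixed by a non-hyperelliptic involution in $Q$ and of order dividing $p-1$ or $p+1$, and then one of $p+1$ coverings associated with this pair.
\end{theo}

For prime $n$ these theorems reduce to~\cite[Theorem~1]{IJR}, whose three sporadic cases are the first members of our families (i), (iii) and (x). The reduction to genus $2$ and the use of its homology come from~\cite{BJ,IJR}, and the homology modules for triangle signatures were studied by Kazaz~\cite{Kaz}. Sylow's theorems, which give the reduction for prime $n$, do not suffice here. Instead we factor out a largest normal subgroup of suitable order and identify the quotient from its Sylow $2$-subgroups, a strategy also used in~\cite{CGS}. Section~\ref{small} shows that Theorem~\ref{main}(a) fails if any one of $2$, $3$ and $5$ is allowed to divide $n$.

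\section{Preliminaries}

\subsection{Group actions}
An action of $G$ on $\cS={\mathbb H}/K$ with signature $\sigma$ is given by an epimorphism from a Fuchsian group $\Gamma=\Gamma(\sigma)$ onto $G$ with torsion-free kernel $K$. Let $x_1,\ldots,x_k$ be the images of the elliptic generators. The Riemann--Hurwitz formula is
\[
\mu:=2\gamma-2+\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr)=\frac2\rho .
\]
A normal subgroup $N$ acts freely if and only if it meets each $\langle x_i\rangle$ trivially. Then $\cS/N$ has genus $1+n/|N|$, and $G/N$ acts on it with the same $\sigma$ and $\rho$.

Let $V$ be a non-trivial irreducible module, over any field, for a group generated by elements $x_1,\ldots,x_k$ with product $1$. Scott's inequality~\cite{Sco} states that
\begin{equation}\label{CW}
\sum_{i=1}^k{\rm codim}\,V^{x_i}-2\dim V\ge 0 .
\end{equation}
If the group is $G$ as above, with $\gamma=0$, and the field is $\overline\F_p$ with $p\nmid|G|$, then by the Chevalley--Weil formula~\cite{CW} the left side is the multiplicity of $V$ in $H_1(\cS;\overline\F_p)$.

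\subsection{Finite groups}\label{groups}
We will use the following facts; see~\cite{Hup} where no other reference is given.
\begin{itemize}
\item Groups of odd order are soluble~\cite{FT}.
\item A cyclic Sylow subgroup for the least prime dividing $|G|$ has a normal complement (Burnside).
\item Let $G$ be soluble. The centralisers of its $p$-chief factors intersect in $O_{p',p}(G)$, which has a normal $p$-complement. The centralisers of all its chief factors intersect in the Fitting subgroup, which contains its own centraliser.
\item The degree of an absolutely irreducible representation of a soluble group, in any characteristic, is that of a complex irreducible representation, so it divides the group order (Fong--Swan, see~\cite{Ser}).
\item A non-abelian finite simple group with no subgroup $C_2^3$ is $PSL_2(q)$, $PSL_3(q)$ or $PSU_3(q)$ with $q$ odd, or $PSU_3(4)$, $A_7$ or $M_{11}$~\cite{ABG}. All of these have order divisible by $12$.
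\end{itemize}

\subsection{Trace triples}\label{traces}
The following results are due to Dickson and Macbeath (see~\cite{Mac}). Let $\ell\ge7$ be prime. Every triple $(\tau_1,\tau_2,\tau_3)$ in $\overline\F_\ell$ is the triple of traces of three elements of $SL_2(\overline\F_\ell)$ with product~$1$. They generate an irreducible group if and only if
\begin{equation}\label{irred}
\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3\ne4,
\end{equation}
and then the traces determine them up to simultaneous conjugacy. Suppose also that their image in $PSL_2(\overline\F_\ell)$ is not dihedral, $A_4$, $S_4$ or $A_5$, and put $\F_q=\F_\ell(\tau_1^2,\tau_2^2,\tau_3^2,\tau_1\tau_2\tau_3)$. Then the image is conjugate to $PSL_2(q)$ if all $\tau_i\in\F_q$, and to $PGL_2(q)$ otherwise. Both groups have automorphism group $P\Gamma L_2(q)$. Hence two such triples define the same normal subgroup of a triangle group if and only if they agree up to field automorphisms and changes of two signs.

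\section{Signatures}

Until Section~\ref{small} we assume the hypotheses of Theorem~\ref{main}. Primes $p\ge7$ will be called {\em large}.

\begin{lemma}\label{signs}
Unless $\sigma=(2,3,7)$, no large prime divides $\rho$ or any period. Moreover $27\nmid\rho$. If $12\mid\rho$ then either $\sigma$ appears in Table~\ref{insol}, or $\rho=12$ and $\sigma=(2,4,12)$ or $(3,4,4)$.
\end{lemma}

\noindent{\sl Proof.} Each period divides $\rho n$, so
\begin{equation}\label{star}
\hbox{every power of $2$, $3$ or $5$ which divides a period divides $\rho$.}
\end{equation}
First let $\sigma=(a,b,c)$ with $a\le b\le c$. If $(a,b)=(2,3)$, $(2,4)$ or $(3,3)$ then
\[\rho=12+\frac{72}{c-6},\quad 8+\frac{32}{c-4}\quad\hbox{or}\quad 6+\frac{18}{c-3},\]
and this is divisible by $6$, $4$ or $3$ respectively. Thus $c$ lies in $\{7,8,9,10,12,18\}$, $\{5,6,8,12\}$ or $\{4,5,6,9\}$. In the other cases we apply (\ref{star}) as follows.
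\begin{itemize}
\item If $a=2$ then $\rho$ is even and $6\le\rho\le20$. For $b=5$ we get $c=5$ or $10$, and for $b=6$ we get $c=6$. For $b\ge7$ we have $\rho=8$ or $6$, so $(b-4)(c-4)=16$ or $(b-6)(c-6)=36$, leaving $(2,8,8)$ and $(2,7,42)$.
\item If $a=3$ then either $b=4$ and $\rho=12$, giving $(3,4,4)$, or $b\ge5$ and $\rho=6$, giving $(3,6,6)$.
\item If $a=4$ then $\rho=8$ gives $(4,4,4)$, while $\rho=4$ gives $(b-4)(c-4)=16$, contrary to (\ref{star}). If $a=5$ then $\rho=5$, giving $(5,5,5)$.
\item If $a\ge6$ then $\rho\le4$, so $a\ge7$ and $\rho=3$. Then $a\le 9$ forces $a=7$, and $b\le10$ forces $b=7$, giving $(7,7,21)$.
\end{itemize}
For $(2,7,42)$ and $(7,7,21)$ we have $\rho=6$ and $3$, so Burnside's theorem gives a normal subgroup of order $n$. Modulo this subgroup the $x_i$ have orders $2,1,6$ or $1,1,3$, so their product cannot be~$1$. The other triples satisfy the lemma.

Now suppose that $\Gamma$ is not a triangle group. Then $\rho\le12$, with equality only for $(2,2,2,3)$. Suppose that $u\ge1$ periods have large prime factors. If $\rho\le2$ then any other periods equal $2$, so the reciprocals of these $u$ periods sum to a multiple of $1/2$, and to an integer if $\rho=1$. Thus $u\ge4$ if $\rho=2$ and $u\ge 7$ if $\rho=1$, contradicting $\mu\ge6u/7-2$. If $\rho\ge3$ then $\mu\le2/3$, so $\gamma=0$, $k=4$ and some period is $2$. Since $\mu\ge5/14$ we get $\rho=4$ and $\sum1/m_i=3/2$. But this sum exceeds $3/2$ if three periods are $2$, and otherwise it is at most $\frac12+\frac12+\frac14+\frac17<\frac32$. Thus no period has a large prime factor, and hence neither has $\rho=2/\mu$. \hfill$\square$

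\section{Normal structure}

Let $N$ be the largest normal subgroup of $G$ of order coprime to $30$. It is soluble, and it contains every normal subgroup which acts freely, since these have order dividing $n$. If $\sigma\ne(2,3,7)$ then $N$ acts freely by Lemma~\ref{signs}. It also does so if $\sigma=(2,3,7)$, since otherwise it contains some $x_i$, forcing $N=G$, whereas $|G|$ is even. This proves the first two sentences of Theorem~\ref{main}(a). In this section and the next we pass to $(\cS/N,G/N)$, and so assume that $N=1$.

A Sylow $2$-subgroup $P$ of $G$ has a cyclic subgroup of index at most $2$. Indeed, if $|P|\ge 4$ and $P$ acts with periods $m_i'$, the Riemann--Hurwitz formula gives $\sum|P|/m_i'\equiv2n\equiv2$ mod~$(4)$, so some $|P|/m_i'\le2$.

\begin{lemma}\label{sol}
If $G$ is soluble then $n=1$.
\end{lemma}

\noindent{\sl Proof.} Since $N=1$, the order of the Fitting subgroup $E$ divides $\rho$. By the preceding remark and Lemma~\ref{signs}, each Sylow subgroup of $E$ is generated by two elements. No large prime divides $|GL_2(r)|$ for $r=2,3,5$, so none divides $|\Aut E|$. As $C_G(E)\le E$, none divides $|G|$. \hfill$\square$

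\medskip

With the Schur--Zassenhaus theorem, this proves Theorem~\ref{main}(a) for soluble groups.

\begin{lemma}\label{nonsol}
If $G$ is insoluble then $\sigma$ appears in Table~\ref{insol}, and $G\cong PSL_2(q)$ or $PGL_2(q)$, where $q\equiv\pm2$ {\rm mod}~$(5)$ is an odd power of a large prime $\ell$.
\end{lemma}

\noindent{\sl Proof.} A non-abelian composition factor $L$ has no subgroup $C_2^3$, so it is listed in \S\ref{groups}, and $12\mid\rho$. For $(2,4,12)$ and $(3,4,4)$ the group $P$ is cyclic, making $G$ soluble. So $\sigma$ appears in Table~\ref{insol}, and $|G|$ is divisible by none of $5$, $27$ and $144$. In particular there is only one non-abelian composition factor.

In any of these nine signatures, replacing a period by a proper divisor gives a spherical or euclidean group with no period $5$, and such a group is soluble. The $x_i$ therefore keep their orders modulo the soluble radical of $G$. Thus the radical acts freely, so it is trivial, and $L\le G\le\Aut L$. The restrictions on $|G|$ show that $L$ is $PSL_2(q)$, $PSL_3(q)$ or $PSU_3(q)$, where $q=\ell^f$ with $\ell$ large. They also give $q\equiv\pm2$ mod~$(5)$, so $f$ is odd.

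Suppose that $L=PSL_3(q)$ or $PSU_3(q)$, and put $\varepsilon=1$ or $-1$ respectively, so that
\[|L|=q^3(q^2-1)(q^3-\varepsilon)/\gcd(3,q-\varepsilon).\]
This is divisible by $48$, so $\sigma=(2,3,8)$ and $|G:L|$ is coprime to $6$, whence $G=L$. Since $|L|$ is not divisible by $9$ or $32$, we have $3\nmid q-\varepsilon$ and $\varepsilon q\equiv3$ mod~$(8)$. Thus $G=SL_3(q)$ or $SU_3(q)$, with trivial centre. On the natural module $x_1$ has eigenvalues $1,-1,-1$, and $x_2$ has the three cube roots of $1$. The eigenvalues of $x_3$ are permuted by $\xi\mapsto\xi^{\varepsilon q}$ and have product $1$, so they are $\xi,\xi^3,-1$ with $\xi$ of order $8$. The triple $(-x_1,x_2,-x_3)$ generates an irreducible group, with fixed spaces of codimensions $1,2,2$. This contradicts (\ref{CW}).

Hence $L=PSL_2(q)$, and $G/L\le C_2\times C_f$ is an abelian quotient of $\Gamma$, so it is a $\{2,3\}$-group. If $3$ divided its order then $3\mid f$, so $9\mid q^2-1$ and $27$ would divide $|G|$. Thus $G\le PGL_2(q)$. \hfill$\square$

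\section{The insoluble minimal actions}\label{secinsol}

We now complete the proof of Theorem~\ref{main}(a) and (b). In Lemma~\ref{nonsol} the prime $\ell$ divides no period, since $8$ divides $|PSL_2(7^f)|$ but not $84n$. An element of $SL_2(\overline\F_\ell)$ has projective order $c\ge2$, coprime to $\ell$, if and only if its trace satisfies $\tau^2=2+\xi+\xi^{-1}$ with $\xi$ of order $c$. Up to changes of two signs, the trace triples are therefore
\[
\begin{array}{lll}
(2,3,c):\ (0,1,\sqrt{2+\xi+\xi^{-1}}), & (2,4,6):\ (0,\sqrt2,\sqrt3), & (2,6,6):\ (0,\sqrt3,\sqrt3),\\[2pt]
(3,3,4):\ (1,1,\pm\sqrt2), & (3,3,6):\ (1,1,\pm\sqrt3). &
\end{array}
\]
All of them satisfy (\ref{irred}), and none of these types occurs for a generating triple of a dihedral group, $A_4$, $S_4$ or $A_5$. Since $q$ must be an odd power of $\ell$, \S\ref{traces} gives the following kernels $K$.
\begin{itemize}
\item For $(2,3,c)$ with $c=7,9$ there are three with quotient $PSL_2(\ell)$ if $\ell\equiv\pm1$ mod~$(c)$, and otherwise one with quotient $PSL_2(\ell^3)$.
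\item For $(2,3,c)$ with $c=8,12$ we need $\ell\equiv\pm1$ mod~$(c)$, and there are two. The quotient is $PSL_2(\ell)$ if $\ell\equiv\pm1$ mod~$(2c)$, and otherwise $PGL_2(\ell)$.
\item For $(2,4,6)$ and $(2,6,6)$ there is one. The quotient is $PSL_2(\ell)$ if $\ell\equiv\pm1$ mod~$(24)$ or mod~$(12)$ respectively, and otherwise $PGL_2(\ell)$.
\item For $(3,3,c)$ with $c=4,6$ we need $\ell\equiv\pm1$ mod~$(2c)$, and there are two, with quotient $PSL_2(\ell)$.
\end{itemize}
It remains to impose the condition that $|G|/\rho$ is coprime to $6$. The $2$-part of $|PSL_2(q)|$ is $4$, $8$ or $16$ exactly when $q\equiv\pm3$ mod~$(8)$, $\pm7$ mod~$(16)$ or $\pm15$ mod~$(32)$. Its $3$-part is $3$ exactly when $q\not\equiv\pm1$ mod~$(9)$, and $9$ exactly when $q\equiv\pm8,\pm10$ mod~$(27)$. Comparing these with $\rho$ gives cases (i) to (xii), and the conditions in (xiii).

In case (xiii) we have $q\ge13$. Let $\xi$ have order $c=(q+1)/2\ge7$. Then $\xi+\xi^{-1}$ generates $\F_q$, since $c>q_0+1$ for each proper subfield $\F_{q_0}$. As $2c$ divides $q+1$, the first trace triple above lies in $\F_q$, so it gives a generating triple of type $(2,3,c)$ for $PSL_2(q)$. Its element of order $c$ lies in a dihedral subgroup of order $q+1$, so it is a product of two involutions. Thus $PSL_2(q)$ is a quotient, with torsion-free kernel, of every group $\Gamma(2,2,2,3)$. These groups form a Teichm\"uller space of real dimension $2$.

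All these actions are minimal, since each non-trivial normal subgroup has even order. In cases (i) to (ix) $\Gamma$ is a maximal Fuchsian group~\cite{Sin}, so distinct kernels give non-isomorphic surfaces. The subgroup $PSL_2(\ell)$ acts with signature $(3,3,4)$ in case~(iii) and $(3,3,6)$ in case~(vii). In case~(ix) it acts with signature $(2,6,6)$ or $(2,2,2,3)$ as $3$ is or is not a square mod~$(\ell)$, that is, as $\ell\equiv\pm11$ or $\pm5$ mod~$(24)$. Comparing the numbers of kernels, we see that the surfaces in (x), (xi) and (xii) are those in (iii), (ix) and (vii) for the same $\ell$. This gives the last column of Table~\ref{insol}.

\section{Proof of Theorem~\ref{main}(c)}

Part (a) applies to $A$, with ratio $\rho_A=\rho|A:G|$. Let $M$ be the largest normal subgroup of $A$ acting freely. The index $|MG:G|$ is coprime to $30$. If it is not $1$ then Lemma~\ref{signs} shows that it is $7$ and that $MG$ has signature $(2,3,7)$, so that $MG$ is perfect. However, $MG$ permutes the seven cosets of $G$ with a transitive soluble normal subgroup, and hence as a subgroup of the soluble group $AGL_1(7)$. This contradiction shows that $M\le G$, so $M\le N$.

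Factoring out $M$, we may assume that $A$ is minimal. If the genus is $2$ then $N=1$. Otherwise $A$ appears in Table~\ref{insol}, with socle $L=PSL_2(q)$. If $L\le G$ then again $N=1$, and either $A=G$, or $G=L$ and $A=PGL_2(\ell)$. The latter inclusions were listed at the end of Section~\ref{secinsol}.

If $L\not\le G$ then $|L:G\cap L|$ divides $\rho_A/\rho$, which is coprime to $\ell$. So $G\cap L$ is a proper subgroup containing a Sylow $\ell$-subgroup, and it lies in a Borel subgroup. Hence $G$ is soluble and $q+1$ divides $\rho_A/\rho\le28$. The only $q\le27$ in Table~\ref{insol} are $7$, $13$ and $23$. For $q=23$ we have $\rho_A\le48$, giving $\rho\le2$. For $q=7$ we have $\rho_A=24$ or $48$, and for $q=13$ we need $\rho_A=84$. In both cases $\rho$ divides $6$, and we have the stated exceptions.

\section{Homology in genus $2$}

Let $Q=\Gamma/\Delta$ act on a surface $\cT={\mathbb H}/\Delta$ of genus $2$. Put $H=\Delta/\Delta'=H_1(\cT;\Z)$, and $H_p=H/pH$ for a large prime $p$. The hyperelliptic involution $h$ acts on $H$ as $-1$. The trace of a non-identity automorphism is $2$ minus its number of fixed points. It is $-2$ for order $3$ and $-1$ for order $5$, and changes sign on multiplication by $h$; for all other elements except $1$ and $h$ it is~$0$. Decomposing this character gives the values of $\delta$, $\kappa$ and $F$ in Table~\ref{genus2}, with the constituents forming $j$ Galois orbits, where $j$ is as in (\ref{zeta}).

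Since $p\nmid|Q|$, the module $H_p$ is semisimple. Its irreducible summands all have the same dimension $d$, namely $\delta$ times the residue degree of $p$ in $F$. The defining relator of $\Delta$ gives a $Q$-invariant element $\omega\in\bigwedge^2H_p$, dual to the intersection form. A plane $W<H_p$ is {\em Lagrangian\/} if this form vanishes on it, or equivalently if $\omega$ maps to $0$ in $\bigwedge^2(H_p/W)$.

\begin{lemma}\label{excl}
An exponent $e\ge1$ is excluded in Table~\ref{genus2} if and only if either $e<d$, or $e=3$, $d=2$ and $H_p$ has no invariant Lagrangian plane, or $e\in\{6,7\}$, $d=4$ and $5$ divides $|Q|$.
\end{lemma}

\noindent{\sl Proof.} We need only decide, when $d=2$, whether there is an invariant Lagrangian plane. If $\kappa=1$ there are just two invariant planes. They are non-isomorphic modules, so they are Lagrangian if and only if they are not self-dual. They are self-dual in rows 5, 6 and 7 when $p\equiv-1$ mod~$(5)$, $(3)$ and $(8)$ respectively, and in no other case.

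In row 8 the group $Q$ acts on each invariant plane with non-trivial determinant, so the plane is Lagrangian. This also settles rows 3 and 4, whose actions are topologically restrictions of those in row 8.

In rows 9 and 10 we have $H_p\otimes\overline\F_p=V\otimes U$, with $V$ irreducible of determinant $1$ and $U$ a trivial module of dimension $2$. The intersection form is the product of an alternating form on $V$ and a non-degenerate symmetric form on $U$. So there are exactly two invariant Lagrangian planes over $\overline\F_p$. These actions are restrictions of those in rows 11 and 12, so the two planes are the irreducible summands for the larger group. They are defined over $\F_p$ if and only if $p$ splits in $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$ respectively. \hfill$\square$

\medskip

The next lemma limits the interaction between different primes dividing $n$.

\begin{lemma}\label{chief}
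Let $G=N\rtimes Q$ be soluble, as in Theorem~\ref{main}(a), and let $V$ be an irreducible $\F_pG$-module of dimension at most $6$ on which $N$ acts non-trivially. Then $N$ acts on $V\otimes\overline\F_p$ as a sum of non-trivial linear characters $\lambda$. The stabiliser $Q_\lambda$ of each is trivial or generated by a non-hyperelliptic involution, and $\dim V\ge|Q:Q_\lambda|$.
\end{lemma}

\noindent{\sl Proof.} By Clifford's theorem $N$ acts semisimply, without non-zero fixed vectors. The degrees of its constituents divide $n$ and are less than $7$, so they equal $1$. The constituents are permuted by $Q$, which gives the inequality. Some power of $\lambda$ has large prime order $r$, and defines a non-zero element of $H^1(\cT;\F_r)$ fixed by $Q_\lambda$. As $r\nmid|Q|$, the surface $\cT/Q_\lambda$ has positive genus. By Table~\ref{genus2}, $Q_\lambda$ has signature $(2;-)$ or $(1;2,2)$. \hfill$\square$

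\section{Proof of Theorem~\ref{exist}}

\subsection{Sufficiency}\label{suff}
We first show that if $e$ is not excluded then $\Gamma$ has a normal subgroup of index $p^e$ in $\Delta$. Intersecting such subgroups for the primes dividing $n$ then proves sufficiency in (a).

Quotients of $H$ give all $e$ divisible by $d$, so we may assume that $d>1$. Let $B$ be the largest quotient of $\Delta$ of exponent $p$ and class at most $3$. Since $p>3$, the lower central factors of the free group of rank $4$ in this variety are the first three components $H_p$, $\bigwedge^2H_p$ and $L_3$ of the free Lie algebra on $H_p$. The normal closure of the surface relator is generated by the relator and its commutators with the generators. Hence the lower central factors of $B$ are the $Q$-modules
\[B_1=H_p,\qquad B_2=\textstyle\bigwedge^2H_p/\langle\omega\rangle,\qquad B_3=L_3/[H_p,\omega].\]
Suppose that $B_2$ has a quotient module of dimension $b$, or $B_3$ has one of dimension $b-5$. Then $\Delta$ has a $\Gamma$-invariant quotient $\Delta/K_1$ of order $p^{4+b}$ with abelianisation $H_p$. For each $i\ge0$ it also has an invariant abelian quotient $\Delta/K_2$ of order $p^{4+di}$ mapping onto $H_p$. Since $K_1K_2=\Delta'\Delta^p$, the subgroup $K_1\cap K_2$ realises
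\[e=4+b+di.\]

If $d=2$ then $\bigwedge^2H_p$ has two $1$-dimensional summands, so we can take $b=0,1$ and obtain all $e\ge4$. If $W$ is an invariant Lagrangian plane, use the quotient $\bigwedge^2(H_p/W)$ of $B_2$. In the resulting group of order $p^5$ the preimage of $W$ is central and elementary abelian. By Maschke's theorem it contains an invariant complement to the derived group, and factoring this out gives $e=3$.

If $d=4$ in row 11 or 12 then $Q/Q'$ has exponent $2$. The exterior squares of the two constituents of $H_p\otimes\overline\F_p$ are therefore defined over $\F_p$, so $B_2$ is a sum of modules of dimensions $1$, $1$ and~$3$. Taking $b=0,1,2,3$ gives all $e\ge4$.

If $d=4$ in row 5, an element of order $5$ has Brauer character $-1$ on $H_p$. It follows that it has character $0$ on $B_2$ and on $L_3$, which have dimensions $5$ and $20$. So its fixed spaces in $B_2$ and $B_3$ have dimensions $1$ and $4$. As $h$ acts on each $B_i$ as a scalar, we can take $b=0,1,6,7$, giving all $e\ge4$ except $6$ and $7$. By Lemma~\ref{excl} we have now realised every exponent which is not excluded.

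For (b), write $Q=\langle y\rangle\times\langle t\rangle$, where $y$ has order $3$ and $t$ is a non-hyperelliptic involution. Let $n_1$ be the part of $n$ coprime to the critical primes. The above construction gives an action of $G_1=N_1\rtimes Q$ on a surface $\cS_1$, with $N_1$ nilpotent of order $n_1$. We can choose the Sylow $r$-subgroup of $N_1$ to be cyclic and centralised by $t$ if $r\equiv1$ mod~$(3)$, and to map onto the $t$-fixed summand of $H_r$ if $r\equiv2$ mod~$(3)$.

Given a critical $p$, take a prime $r$ dividing $n_1$ and $p^3-1$, and a $t$-invariant character $\lambda:N_1\to\overline\F_p^{\,*}$ of order $r$. Extend $\lambda$ by $t\mapsto-1$ and induce it to an irreducible $G_1$-module $V$ of dimension $3$. Either $\lambda^p=\lambda$, or $p$ has order $3$ mod~$(r)$, in which case $r\equiv1$ mod~$(3)$ and the orbit of $\lambda$ is $\{\lambda,\lambda^p,\lambda^{p^2}\}$. In both cases $V$ is defined over $\F_p$. The elements of order $3$ permute three lines cyclically, and the involutions act as $-1$. By (\ref{CW}), $V$ has multiplicity $2+3+3-6=2$ in $H_1(\cS_1;\F_p)$. So the surface group of $\cS_1$ has a subgroup of index $p^3$ which is normal in $\Gamma$. Intersecting these for all critical $p$ gives the required action.

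\subsection{Necessity}
Let $G=N\rtimes Q$ act in genus $n+1$, and suppose that the exponent $e$ of $p$ in $n$ is excluded.

First let $e\le3$. Suppose that $N$ centralises every $p$-chief factor of $G$. Then it has a $G$-invariant quotient $P$ of order $p^e$. The $Q$-composition factors of $P/P'$ have dimension $d$, so $e\ge d$. By Lemma~\ref{excl} we have $e=3$ and $d=2$, so $P/P'\cong C_p^2$ and $P'\cong\bigwedge^2(P/P')$. The surface relation now shows that the kernel of $H_p\to P/P'$ is Lagrangian, contradicting the same lemma.

Thus $N$ acts non-trivially on some $p$-chief factor $V$. By Lemma~\ref{chief}, either $|Q|\le e$, or $|Q|\le2e$ and $Q$ contains a non-hyperelliptic involution. Table~\ref{genus2} then forces $\sigma=(3,6,6)$ and $e=\dim V=3$, so $p$ is critical. The characters of $N$ on $V$ form one $\langle y\rangle$-orbit, which is invariant under $\lambda\mapsto\lambda^p$, so $\lambda^{p^3}=\lambda$. A prime $r$ dividing the order of $\lambda$ therefore divides $p^3-1$ and $|N/N'|$. It is not critical, since we have just seen that for a critical prime the only chief factor is not centralised by $N$. This proves (b).

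Now let $e=6$ or $7$, so that $p$ has order $4$ mod~$(5)$. Passing to a subgroup, we may assume that $Q=C_5$. Then $|G|$ is coprime to $6$, and $G/G'\cong C_5$.

We claim that $G$ has no complex irreducible representation of degree $7$. Otherwise, let $X$ be its image, $Z$ the centre of $X$, and $Y/Z$ a minimal normal subgroup of $X/Z$. If $Y$ is abelian then $X$ permutes its seven eigenspaces transitively; being soluble of order coprime to $6$, it then maps onto $C_7$, which is false. If $Y$ is non-abelian then it is irreducible of class $2$, so $|Y:Z|=7^2$. As $|GL_2(7)|=2^5\cdot3^2\cdot7$, the group $X$ acts on $Y/Z$ as a $7$-group, contradicting minimality. This proves the claim.

By the Fong--Swan theorem, each $p$-chief factor of $G$ is therefore trivial, or a $4$-dimensional module for $G/G'$, or of dimension $5$. At most one is non-trivial, and by Lemma~\ref{chief} $G$ acts on it as a $p'$-group. Hence $G/O_{p'}(G)=P\rtimes R$, where $|P|=p^e$ and $R$ is a $p'$-group. Since $G$ has no quotient $C_p$ we have $P=[P,R]$. By coprime action, $V=P/P'$ is the non-trivial chief factor, and $R$ centralises $P'$. So does the normal closure of $R$, which contains $P$. Thus $P'$ is central, and it is a non-zero quotient of $\bigwedge^2V$ with trivial action.

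If $\dim V=5$ this gives a non-zero invariant alternating form on an irreducible module of odd dimension, which is impossible. If $\dim V=4$ then $N$ centralises all $p$-chief factors, so $P$ is a quotient of $\Delta$ and $P'$ is a quotient of $B_2$. By \S\ref{suff} we get $|P'|\le p$, so $e\le5$. This contradiction completes the proof.

\section{Proof of Theorem~\ref{cubefree}}

Since $n$ is cube-free, the chief factors of $G$ within $N$ have dimension at most $2$.

Let $G$ be insoluble, and suppose that $V=N/M$ is a $p$-chief factor. The socle $L=PSL_2(q)$ of $G/N$ acts trivially on $V$, since $GL_2(p)$ has no non-abelian simple subgroup. The Schur multiplier of $L$ has order $2$, so the preimage of $L$ in $G/M$ is $V\times L$. Hence the preimage $\Gamma_0$ of $L$ in $\Gamma$ maps onto $C_p$. But by Section~\ref{secinsol} the signature of $\Gamma_0$ appears in Table~\ref{insol}, so its abelianisation is a $\{2,3\}$-group. Thus $N=1$. As $q$ is an odd power of $\ell$ dividing $n$, we have $q=\ell$. This gives (a).

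Let $G$ be soluble. Unless $Q=V_4$, Lemma~\ref{chief} shows that $N$ centralises all chief factors. Then $N$ is nilpotent of cube-free order, so it is abelian. For any $Q$, the actions with $N$ abelian are those in (b). To count them, let $\mathcal O$ be the ring of integers of $F$ tensored with the $p$-adic integers $\Z_p$. As $p\nmid|Q|$, the ring $\Z_pQ$ acts on $H\otimes\Z_p$ as a product of $j$ copies of $M_\delta(\mathcal O)$, each acting on a module of $\delta\times\kappa$ matrices over $\mathcal O$. The submodules of such a module correspond to those of $\mathcal O^\kappa$, with the index raised to the power $\delta$. The latter are counted by the Euler factor of $\prod_{i<\kappa}\zeta_F(s-i)$ at $p$ (see~\cite{Sol}), which gives (\ref{zeta}).

For the last assertion in (b), it is sufficient that all subgroups of order $n$ in $A=\Aut\cS_\Lambda$ are conjugate. If $A$ is soluble there is only one, by Theorem~\ref{main}(a). Otherwise $A$ is minimal by part~(a) above, so $n=7$ or $13$ by Theorem~\ref{main}(c), and Sylow's theorems apply.

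Finally let $Q=V_4$, and let $p_1,\ldots,p_u$ be the primes $p$ for which $N$ acts non-trivially on a $p$-chief factor $V_p$. By Lemma~\ref{chief}, $|V_p|=p^2$, so $p\nmid|N/N'|$. The same lemma shows that $N'$ centralises all chief factors, so it is nilpotent. For any other prime $r$, the group $N$ has a normal $r$-complement and an abelian Sylow $r$-subgroup, so $r\nmid|N'|$. Hence $N'=\prod V_{p_i}$ is a normal Hall subgroup of $G$, and $\cS/N'$ is a surface $\cS_\Lambda$.

The characters of $N$ on $V_p$ are $\lambda$ and $\lambda^h=\lambda^{-1}$, fixed by an involution $t\ne h$. Since $t$ preserves the two eigenspaces and commutes with $h$, it acts as $\pm1$. Conversely, $\lambda^{\pm1}$ and this sign determine an absolutely irreducible module for $(H/\Lambda)\rtimes Q$, defined over $\F_p$ if and only if $\lambda^p=\lambda^{\pm1}$. The elliptic generators map to conjugates of $h,h,h,ht$ and $t$. By (\ref{CW}), the multiplicity of this module in $H_1(\cS_\Lambda;\F_p)$ is $0$ if $t$ acts as $1$, and $2$ if $t$ acts as $-1$. In the latter case exactly $p+1$ submodules have this quotient. The choices for different primes are independent, giving (c).

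\section{Small primes}\label{small}

\begin{prop}
For each $r\in\{2,3,5\}$ there are minimal soluble actions of arbitrarily large genus $n+1$, with $n$ dividing $|G|$ and $\gcd(n,30)=r$.
\end{prop}

\noindent{\sl Proof.} Let $p\equiv1$ mod~$(5)$ be prime. Put $X=C_p$ if $r=2$ or $3$, and let $X$ be non-abelian of order $5p$ if $r=5$. Let $V$ be a faithful irreducible $\F_rX$-module, let $v\in V$ be non-zero, and put $G=V\rtimes X$. Then $V$ is the only minimal normal subgroup of $G$, and $|V|>p$.

If $r=2$ or $3$ then $v$ and a generator of $X$ generate $G$, and their commutator is a non-identity element of $V$. This gives an action with signature $(1;r)$ and $n=|G|/4$ or $|G|/3$. If $r=5$, adjoining $v$ and $v^{-1}$ to a generating triple of type $(5,5,5)$ for $X$ gives an action with signature $(5^{[5]})$ and $n=|G|$. In each case $V$ does not act freely, so the action is minimal. \hfill$\square$

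\section{Special genera and connections with maps}

\begin{cor}\label{special}
Assume the hypotheses of Theorem~\ref{main}.

\smallskip
\noindent{\rm(a)} If $n$ is a power of a prime $p\ne7,13$ then $G$ is soluble, so Theorem~\ref{exist} gives all the signatures which occur.

\smallskip
\noindent{\rm(b)} If $n$ is a product of $\nu\ge1$ distinct primes, $\rho\ge3$ and $G$ is soluble, then $G\cong C_n\rtimes Q$, where $Q$ is abelian of exponent dividing $p-1$ for each prime $p\mid n$. When this condition holds, the signatures $(2,5,10)$, $(2,8,8)$ and $(2,6,6)$ give exactly $4^\nu$, $4^\nu/2$ and $4^\nu/2$ such surfaces.
\end{cor}

\noindent{\sl Proof.} (a) If a group in Table~\ref{insol} has order $\rho p^i$ then $p=\ell$, and $(q^2-1)/2$ divides $\rho\le84$. Hence $p^i=q=7$ or $13$.

(b) The first statement follows from Theorems~\ref{exist} and~\ref{cubefree}. For the three signatures the pair $(\cT,Q)$ is unique up to isomorphism, and (\ref{zeta}) gives $4^\nu$ subgroups $\Lambda$. The stabiliser of each in $\Aut\cT$ is abelian by the first statement, so it equals $Q$. The surfaces therefore correspond to the orbits of $N_{\Aut\cT}(Q)/Q$, which acts freely and has order $1$, $2$ and $2$ respectively. \hfill$\square$

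\medskip

Orientably regular maps of type $\{b,c\}$ correspond to torsion-free normal subgroups of finite index in $\Gamma(2,b,c)$. For each of the six signatures of this form in Table~\ref{genus2} there is a single such map of genus $2$~\cite{CM}. So for cube-free $n$ coprime to $30$, Table~\ref{insol} and (\ref{zeta}) together count the orientably regular maps of genus $n+1$ with $n$ dividing $|G|$. For $n=p^2$ the groups are all of the form $(H/\Lambda)\rtimes Q$, and the numbers of maps are as follows:
\begin{itemize}
\item types $\{3,8\}$ and $\{4,8\}$: two each if $p\equiv1,3$ mod~$(8)$, and otherwise none;
\item type $\{4,6\}$: two if $p\equiv1$ mod~$(3)$, and otherwise none;
\item type $\{6,6\}$: ten if $p\equiv1$ mod~$(3)$, and otherwise two;
\item type $\{8,8\}$: ten if $p\equiv1$ mod~$(8)$, and otherwise two;
\item type $\{5,10\}$: ten, two or none as $p\equiv1$, $-1$ or $\pm2$ mod~$(5)$.
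\end{itemize}
The types were found by Ma~\cite{Ma}, and the last line agrees with the main theorem of~\cite{FRC}.

\section{Closing remarks}

Two questions are left open. First, when $n$ is not cube-free, Theorem~\ref{main} identifies $G/N$ for insoluble $G$, but we have no analogue of Theorem~\ref{exist} giving the possible orders of $N$. Our proof of Theorem~\ref{cubefree}(a) shows only that $|N|$ is $1$ or divisible by the cube of a prime. For which $e$, for instance, is there a Hurwitz surface of genus $1+13^e$? Secondly, in case~(xiii) we have found the groups and the genera, but not the number of topological classes of actions. How does this number depend on $q$?

\end{document}
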